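# First-order accuracy of the velocity in the upwind Crouzeix–Raviart scheme for compressible Navier–Stokes flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** A standard low-order scheme for the barotropic compressible Navier–Stokes equations on unstructured meshes combines an upwind piecewise constant density with a Crouzeix–Raviart velocity. Existing error estimates for this scheme and its relatives reach at most order 1/2 in the $L^2$-norm, and reach it only when the numerical solution is assumed to be bounded. We consider smooth periodic flows in two and three dimensions, on arbitrary quasi-uniform simplicial meshes with a time step proportional to the mesh size. We prove that the fully implicit scheme has a solution whose velocity is first-order accurate in $L^\infty(0,T;L^2)$. Its density converges with order one in $H^{-1}$, with order 1/2 in $L^4$, and uniformly. No bound on this solution is assumed, there is no restriction on the adiabatic exponent, and it is the only numerical solution with bounded density. The proof rests on an elliptic quasi-projection of the velocity which carries the error of the density.

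## 1 Introduction

The motion of a viscous barotropic gas is governed by the system

$$\partial_t\rho+\nabla\cdot(\rho u)=0,\tag{1.1}$$

$$\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)-\mu\Delta u-\nu\nabla\nabla\cdot u+\nabla P(\rho)=0,\tag{1.2}$$

with the initial conditions

$$\rho(0)=\rho_0,\qquad u(0)=u_0.\tag{1.3}$$

Here $\rho$ is the density, $u$ is the velocity, $\mu>0$ and $\nu\ge0$ are viscosity coefficients, and $P$ is the pressure law, typically $P(\rho)=a\rho^\gamma$. We pose the system on the torus $\Omega=(\mathbb R/\mathbb Z)^d$, $d=2,3$, for $t\in[0,T]$.

Karper [14] discretized (1.1)–(1.2) with a piecewise constant density, a Crouzeix–Raviart velocity, upwind fluxes and the backward Euler method, and proved convergence to a weak solution for $\gamma>3$. The scheme keeps the density positive and dissipates energy, and it has become a model for the numerical analysis of compressible viscous flow; see [4], and [5, 7] for finite volume relatives.

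Error estimates for smooth solutions were obtained by Gallouët, Herbin, Maltese and Novotný [8] with the relative energy method. In three dimensions, with no-slip boundary conditions and $\gamma>3/2$, they proved

$$\mathcal E(\rho_h,u_h\,|\,\rho,u)\le C\big(h^A+\sqrt\tau\big),\qquad A=\min\Big\{\frac{2\gamma-3}{\gamma},\frac12\Big\},\tag{1.4}$$

where $h$ is the mesh size and $\tau$ is the time step. The relative energy $\mathcal E$ is quadratic in the error, so (1.4) gives at most order 1/4 in the $L^2$-norm. This analysis was carried over to smooth domains in [3] and to the MAC scheme in [9]. Feireisl, Lukáčová-Medviďová and She [6] improved the rates for finite volume and MAC schemes on Cartesian grids. Their best rate assumes bounded numerical solutions and is of first order in the relative energy, that is,

$$\|\rho_h-\rho\|_{L^2}+\|u_h-u\|_{L^2}\le C\big(h^{1/2}+\tau^{1/2}\big).\tag{1.5}$$

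Computations with upwind schemes of this kind show first order; see, e.g., [5].

Two obstacles separate (1.5) from a first-order estimate. First, on general meshes the upwind scheme has only order 1/2 even for linear transport of smooth data [13, 15, 16]. The density error enters the momentum equation through the pressure, and an energy estimate which measures density and velocity together passes this loss on to the velocity. Second, an $L^2$-error of size $h^{1/2}$ is far too large for an inverse inequality to give a pointwise bound on the density.

The purpose of this paper is to remove both obstacles. For $\tau\simeq h$ we show that the scheme has a solution with

$$\|u_h-u\|_{L^2}+\|\rho_h-\rho\|_{H^{-1}}+h^{1/2}\|\rho_h-\rho\|_{L^4}\le Ch\tag{1.6}$$

at all time levels, and that every numerical solution with bounded density coincides with it. To our knowledge this is the first proof of first-order convergence for the scheme on unstructured meshes.

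The main idea comes from Sun and Wu [18]. For incompressible miscible flow, they built the less accurate unknown into an elliptic quasi-projection of the more accurate one, and used a negative norm estimate to show that no pollution occurs. Here the less accurate unknown is the density. Unlike the mixed projection in [18], its error is not produced by an elliptic problem. Its negative norm estimate must therefore be drawn from the upwind dissipation and closed together with the velocity estimate.

Our quasi-projection is a discrete counterpart of the splitting of the velocity used in the theory of (1.1)–(1.2) [11, 19], which goes back to the effective viscous flux [12]. The bound on the density uses a $W^{1,q}$ stability estimate for the Crouzeix–Raviart Lamé operator. Related estimates for scalar equations are in [10, 17], and we include a proof for the system.

In Section 2 we describe the scheme and state the theorem. In Section 3 we introduce the quasi-projection and prove the theorem. The properties of the quasi-projection are established in Section 4, and Section 5 contains concluding remarks.

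## 2 The scheme and the main result

### 2.1 Notations and assumptions

We write $(\cdot,\cdot)$ for the $L^2(\Omega)$ inner product, $\|\cdot\|_q$ for the $L^q$-norm and $q'$ for the conjugate exponent. We use $\|g\|_{H^{-1}}^2=(g,(1-\Delta)^{-1}g)$.

Let $\mathcal T_h$ be a conforming simplicial mesh of $\Omega$ with maximal diameter $h$. For a face $F$ of a cell $K$, the outer unit normal is $n_{KF}$, and $L$ always denotes the neighbour of $K$ across $F$. The sum $\sum_{K,F}$ runs over all cells and their faces, and $\sum_F$ runs over each face of the mesh once. The mean of a function $\phi$ over $F$ is $\phi_F$. The piecewise constant function of its cell means is $\hat\phi=\Pi_h\phi$.

Let $Q_h$ be the space of piecewise constants. Let $V_h$ be the Crouzeix–Raviart space of piecewise affine vector fields with single-valued face means. The broken gradient is $\nabla_h$, and $\|v\|_{1,q}=\|v\|_q+\|\nabla_hv\|_q$. The interpolant $I_h\phi\in V_h$ is defined by $(I_h\phi)_F=\phi_F$.

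With $\tau=T/N$ and $t_n=n\tau$, we set $f^n=f(t_n)$, $D_tf^n=(f^n-f^{n-1})/\tau$ and

$$|||f|||_q^2=\tau\sum_{n=1}^N\|f^n\|_q^2,\qquad |||f|||_{1,q}^2=\tau\sum_{n=1}^N\|f^n\|_{1,q}^2 .$$

For a sequence of numbers, $|||f|||^2=\tau\sum_{n=1}^N|f^n|^2$.

We make the following assumptions.

- **(A1)** Problem (1.1)–(1.3) has a solution $\rho,u\in C^2([0,T]\times\Omega)$ with $0<\rho_*\le\rho\le\rho^*$.
- **(A2)** $P\in C([0,\infty))\cap C^3((0,\infty))$.
- **(A3)** The meshes are shape regular and quasi-uniform.
- **(A4)** $c_0h\le\tau\le c_1h$ for fixed $c_0,c_1>0$.

The letters $C$ and $c$ denote positive constants depending only on $T$, $\mu$, $\nu$ and the quantities in (A1)–(A4). Throughout, $h$ is assumed smaller than a constant of the same kind.

We use the following standard facts [1, 2]. For $1\le q\le\infty$, $v\in V_h$, and $\phi,\sigma\in W^{1,q}$,

$$\nabla_hI_h\phi=\Pi_h\nabla\phi,\qquad\|\phi-I_h\phi\|_q\le Ch\|\nabla\phi\|_q,\tag{2.1}$$

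$$|(\sigma,\nabla_hv)+(\nabla\cdot\sigma,v)|\le Ch\|\nabla\sigma\|_q\|\nabla_hv\|_{q'}.\tag{2.2}$$

Piecewise affine functions satisfy the inverse inequality $\|v\|_q\le Ch^{d/q-d/s}\|v\|_s$ for $s\le q$. Averaging $v\in V_h$ at the vertices gives a continuous piecewise affine $E_hv$ with

$$\|v-E_hv\|_q+h\|\nabla E_hv\|_q\le Ch\|\nabla_hv\|_q .$$

Applying Sobolev's inequalities to $E_hv$ and the inverse inequality to $v-E_hv$, we get

$$\|v\|_6\le C\|v\|_{1,2},\qquad\|v\|_\infty\le C\|v\|_{1,4},\qquad\|v\|_{12/7}\le C\|v\|_{1,12/11}.\tag{2.3}$$

The same splitting gives, for $g\in L^2$ and $\chi\in W^{1,\infty}$,

$$|(g,\chi v)|\le C\|\chi\|_{W^{1,\infty}}\big(\|g\|_{H^{-1}}+h\|g\|_2\big)\|v\|_{1,2}.\tag{2.4}$$

Finally, $|\hat v_K-\hat v_L|\le Ch(|\nabla v|_K+|\nabla v|_L)$, since $v_F$ is single-valued. We combine this with summation by parts: if $M_{KF}=-M_{LF}$, then $\sum_{K,F}M_{KF}\cdot\hat v_K=\sum_FM_{KF}\cdot(\hat v_K-\hat v_L)$.

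### 2.2 Scheme and main result

Let $\alpha\in[0,1]$. For $b\in V_h$ and a piecewise constant scalar or vector $\varrho$, define

$$a_{KF}=\max(b_F\cdot n_{KF},0)+\alpha,\qquad G_{KF}(\varrho,b)=|F|\,(a_{KF}\varrho_K-a_{LF}\varrho_L).$$

Then $G_{KF}=-G_{LF}$ and $a_{KF}-a_{LF}=b_F\cdot n_{KF}$. We put $a_F=a_{KF}+a_{LF}$ and

$$A_0(y,v)=\mu(\nabla_hy,\nabla_hv)+\nu(\nabla_h\cdot y,\nabla_h\cdot v).$$

Starting from $\rho_h^0=\Pi_h\rho_0$ and $u_h^0=I_hu_0$, the scheme seeks $(\rho_h^n,u_h^n)\in Q_h\times V_h$ such that, for all $K\in\mathcal T_h$ and $v\in V_h$,

$$|K|\,D_t\rho_{h,K}^n+\sum_{F\subset\partial K}G_{KF}(\rho_h^n,u_h^n)=0,\tag{2.5}$$

$$\big(D_t(\rho_h\hat u_h)^n,\hat v\big)+\sum_{K,F}G_{KF}(\rho_h^n\hat u_h^n,u_h^n)\cdot\hat v_K+A_0(u_h^n,v)=\big(P(\rho_h^n),\nabla_h\cdot v\big).\tag{2.6}$$

For $\alpha=0$ this is Karper's scheme in the form analysed in [8]. A positive $\alpha$, which may depend on $h$, adds artificial diffusion to the fluxes. All constants below are independent of $\alpha$.

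**Theorem 2.1.** *Assume (A1)–(A4). There are $h_0,C_0>0$ such that, for $h\le h_0$, the scheme (2.5)–(2.6) has a solution satisfying*

$$\max_{n\le N}\Big(\|u_h^n-u^n\|_2+\|\hat u_h^n-u^n\|_2+\|\rho_h^n-\rho^n\|_{H^{-1}}\Big)\le C_0h,\tag{2.7}$$

$$\max_{n\le N}\|\rho_h^n-\rho^n\|_4+|||u_h-u|||_{1,4}\le C_0h^{1/2},\tag{2.8}$$

$$\max_{n\le N}\|\rho_h^n-\rho^n\|_\infty\le C_0h^{1/8}.\tag{2.9}$$

*Moreover, for each $M>0$ there is $h_M>0$ such that, for $h\le h_M$, any solution of (2.5)–(2.6) whose density is at most $M$ equals this one.*

The order in (2.7) is the best possible for $\hat u_h$, which is piecewise constant. For $P=a\rho^\gamma$ with any $\gamma\ge1$, the theorem also gives $\mathcal E\le Ch$ in place of (1.4).

## 3 Analysis

We freeze the transporting velocity, estimate the solution of the resulting linear equations, and conclude by a fixed point argument. Set

$$r^n=\Pi_h\rho^n,\qquad U^n=I_hu^n,\qquad e^n=\rho_h^n-r^n,\qquad w^n=u_h^n-U^n .$$

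Then $e^0=0$ and $w^0=0$. We omit the index $n$ when no confusion can arise.

### 3.1 Preliminary

Given $\beta=(\beta^1,\dots,\beta^N)\in V_h^N$, let $b^n=U^n+\beta^n$, and replace the second argument of $G_{KF}$ in (2.5)–(2.6) by $b^n$. In this subsection $(\rho_h,u_h)$ solves these modified equations, and $a_{KF}$ is computed from $b^n$.

The matrix of the mass equation has nonpositive off-diagonal entries and column sums $|K|/\tau$. It is therefore a nonsingular M-matrix, and $\rho_h^n$ is uniquely determined and positive. Subtracting the mass equation multiplied by $\hat u_{h,K}^n\cdot\hat v_K$, we write the momentum equation as

$$(\rho_h^{n-1}D_t\hat u_h^n,\hat v)+B(\rho_h^n,b^n;u_h^n,v)+A_0(u_h^n,v)=\big(P(\rho_h^n),\nabla_h\cdot v\big),\tag{3.1}$$

where

$$B(\varrho,b;y,v)=\sum_{K,F}|F|\,a_{LF}\,\varrho_L\,(\hat y_K-\hat y_L)\cdot\hat v_K .$$

Since $2(\hat y_K-\hat y_L)\cdot\hat y_K\ge|\hat y_K|^2-|\hat y_L|^2$, the mass equation gives $2B(\rho_h^n,b^n;y,y)\ge(D_t\rho_h^n,|\hat y|^2)$. Hence, for any $y^{n-1},y^n\in V_h$,

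$$(\rho_h^{n-1}D_t\hat y^n,\hat y^n)+B(\rho_h^n,b^n;y^n,y^n)\ge\frac12D_t(\rho_h,|\hat y|^2)^n+\frac\tau2\big(\rho_h^{n-1},|D_t\hat y^n|^2\big).\tag{3.2}$$

Taking $y^{n-1}=0$ shows that (3.1) is uniquely solvable. Thus $\Phi(\beta)=w$ defines a continuous map of $V_h^N$ into itself. Its fixed points correspond exactly to the solutions of (2.5)–(2.6).

We now define the quasi-projection. Let $A(y,v)=A_0(y,v)+(y,v)$, and define $S:L^2\to V_h$ by

$$A(Sg,v)=(g,\nabla_h\cdot v)\qquad\text{for all }v\in V_h .$$

With $\kappa=P'(\rho)\in C^2$, the quasi-projection of $u^n$ is

$$\tilde u_h^n=U^n+z^n,\qquad z^n=S(\kappa^ne^n).\tag{3.3}$$

It depends on the numerical density, and it reduces to the interpolant when $e^n=0$. The remaining error is $\theta^n=u_h^n-\tilde u_h^n=w^n-z^n$, with $\theta^0=0$. The following lemma is proved in Section 4.

**Lemma 3.1.** *For $2\le q\le12$ and $y\in V_h$,*

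$$\|y\|_{1,q}\le C\sup_{0\ne v\in V_h}\frac{A(y,v)}{\|v\|_{1,q'}} .\tag{3.4}$$

*In particular, $\|Sg\|_{1,q}\le C\|g\|_q$. Furthermore,*

$$\|Sg\|_{H^{-k}}\le C\big(\|g\|_{H^{-k-1}}+h\|g\|_2\big),\qquad k=0,1.\tag{3.5}$$

Let $\ell_h=|\ln h|$. We work in the set

$$\mathcal B=\Big\{\beta\in V_h^N:\ |||\beta|||_{1,4}\le\ell_hh^{1/2},\quad|||\beta|||_{1,12}\le h^{1/3},\quad\max_n\|\beta^n\|_\infty\le1\Big\},$$

which is the closed unit ball of a norm. For $\beta\in\mathcal B$ we have $a_F\le C$. We put

$$\eta=h^{1/2}+|||\beta|||_{1,4},\qquad J^n=\Big(\sum_F|F|\,a_F\,(e_K^n-e_L^n)^2\Big)^{1/2},$$

so that $h^{1/2}\le\eta\le2\ell_hh^{1/2}\le1$.

**Lemma 3.2.** *Let $\beta\in\mathcal B$. For $q=2,4,12$,*

$$\|e^n\|_q^2\le Ch+C\tau\sum_{k=1}^n\|\beta^k\|_{1,q}^2 .\tag{3.6}$$

*Moreover,*

$$\max_n\|e^n\|_4+|||J|||+h^{1/2}|||D_te|||_2\le C\eta,\qquad\|e^n\|_{12}\le Ch^{1/3},\qquad\|e^n\|_\infty\le Ch^{1/12}.\tag{3.7}$$

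*In particular, $\rho_*/2\le\rho_h^n\le2\rho^*$.*

*Proof.* For any $\varrho\in Q_h$,

$$G_{KF}(\varrho,b)=|F|\,\varrho_K\,b_F\cdot n_{KF}+|F|\,a_{LF}(\varrho_K-\varrho_L).\tag{3.8}$$

For even $q$, Taylor's formula gives

$$(x-y)x^{q-1}\ge\frac{x^q-y^q}{q}+c(|x|+|y|)^{q-2}(x-y)^2 .$$

Also $\sum_{K,F}|F|a_{LF}(\varrho_K^q-\varrho_L^q)=-(\nabla_h\cdot b,\varrho^q)$. Therefore

$$\sum_{K,F}G_{KF}(\varrho,b)\varrho_K^{q-1}\ge\Big(1-\frac1q\Big)(\nabla_h\cdot b,\varrho^q)+c\,\mathcal D_q(\varrho),\tag{3.9}$$

where $\mathcal D_q(\varrho)=\sum_F|F|a_F(|\varrho_K|+|\varrho_L|)^{q-2}(\varrho_K-\varrho_L)^2$.

Next write $G_{KF}(r,b)=|F|\rho_F\,b_F\cdot n_{KF}+\delta_{KF}$, where

$$\delta_{KF}=|F|\big(a_{KF}(r_K-\rho_F)-a_{LF}(r_L-\rho_F)\big)=-\delta_{LF},\qquad|\delta_{KF}|\le Ch|F|a_F .$$

The mass equation becomes

$$|K|D_te_K+\sum_{F\subset\partial K}G_{KF}(e,b)=-\sum_{F\subset\partial K}\delta_{KF}-|K|\zeta_K,$$

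with $|K|\zeta_K=|K|D_tr_K+\sum_{F\subset\partial K}|F|\rho_F\,b_F\cdot n_{KF}$. By (1.1),

$$|K|D_tr_K=-\int_{\partial K}\rho u\cdot n+O(\tau|K|),\qquad\int_F\rho u=|F|\rho_Fu_F+O(h^2|F|).$$

The contribution of $\beta$ to $\zeta_K$ is $r_K\nabla\cdot\beta|_K+O(\max_K|\beta|)$. Hence $\|\zeta\|_q\le C(h+\|\beta\|_{1,q})$.

We test with $e^{q-1}$. Summation by parts and Young's inequality give, for any $\epsilon>0$,

$$\Big|\sum_{K,F}\delta_{KF}e_K^{q-1}\Big|\le Ch\sum_F|F|a_F(|e_K|+|e_L|)^{q-2}|e_K-e_L|\le\epsilon\mathcal D_q(e)+C\epsilon^{-1}h\|e\|_q^{q-2}.$$

With $\lambda^n=C(1+\|\nabla_h\cdot\beta^n\|_\infty)$, we obtain from (3.9)

$$(D_te,e^{q-1})+c\,\mathcal D_q(e)\le\lambda\|e\|_q^q+C\big(h+\|\beta\|_{1,q}^2\big)\|e\|_q^{q-2}.\tag{3.10}$$

The inverse inequality gives $|||\nabla_h\beta|||_\infty\le Ch^{-1/4}h^{1/3}$. Thus $\tau\sum_n\lambda^n\le C$ and $\tau\lambda^n\le C\tau^{1/2}$. By Hölder's inequality,

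$$(D_te^n,(e^n)^{q-1})\ge\tfrac12\|e^n\|_q^{q-2}D_t\|e^n\|_q^2 .$$

Dividing (3.10) by $\|e^n\|_q^{q-2}$ and using Gronwall's inequality, we get (3.6).

For $q=2$, the left side of (3.10) equals $\frac12D_t\|e\|_2^2+\frac\tau2\|D_te\|_2^2+cJ^2$. Summing over $n$ and using $\tau\ge c_0h$ gives the bounds for $J$ and $D_te$. The other bounds in (3.7) follow from (3.6) and $\|e\|_\infty\le Ch^{-1/4}\|e\|_{12}$. ∎

The next lemma shows that the upwind error is of first order in a negative norm. Set

$$m^n=h+\|\beta^n\|_2+h^{1/2}J^n .$$

**Lemma 3.3.** *Let $\beta\in\mathcal B$. For all $\phi\in H^1$,*

$$|(D_te^n,\phi)-(e^nu^n,\nabla\phi)|\le Cm^n\|\phi\|_{H^1}.\tag{3.11}$$

*For all $v\in V_h$,*

$$(\rho_h^{n-1}D_t\hat w^n,\hat v)+B(\rho_h^n,b^n;w^n,v)+A(\theta^n,v)=(w^n,v)-R^n(v),\tag{3.12}$$

*where the linear functional $R^n$ satisfies*

$$\big|R^n(v)-\big(e^{n-1}\partial_tu^n+e^nu^n\cdot\nabla u^n,v\big)\big|\le Cm^n\|v\|_2+C\big(h+|e^n|^2,|\nabla_hv|\big).\tag{3.13}$$

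*Proof.* On a cell $K$, let $b^{RT}$ be the lowest-order Raviart–Thomas field with normal components $b_F\cdot n_{KF}$. Its divergence is constant, and $|b^{RT}-u|\le C(h+\max_K|\beta|)$. By (3.8) and the divergence theorem, for $\phi\in H^1(K)$,

$$\sum_{F\subset\partial K}G_{KF}(\rho_h,b)(\phi_F-\hat\phi_K)=\int_K\rho_hb^{RT}\cdot\nabla\phi+\sum_{F\subset\partial K}|F|a_{LF}(\rho_{h,K}-\rho_{h,L})(\phi_F-\hat\phi_K).$$

We have $|\phi_F-\hat\phi_K|\le Ch|K|^{-1}\int_K|\nabla\phi|$ and $|r_K-r_L|\le Ch$. Also

$$\rho_hb^{RT}-(\rho+e)u=\rho_h(b^{RT}-u)+(r-\rho)u .$$

Consequently

$$\Big|\sum_{F\subset\partial K}G_{KF}(\rho_h,b)(\phi_F-\hat\phi_K)-\int_K(\rho+e)u\cdot\nabla\phi\Big|\le C\int_Kj\,|\nabla\phi|,\tag{3.14}$$

where $j|_K=h+\max_K|\beta|+\sum_{F\subset\partial K}a_F|e_K-e_L|$. Since $a_F\le C$ and $|K|\le Ch|F|$, we have $\|j\|_2\le Cm$.

For $\phi\in H^1(\Omega)$, the mass equation and the antisymmetry of the fluxes give

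$$(D_t\rho_h,\phi)=\sum_{K,F}G_{KF}(\rho_h,b)(\phi_F-\hat\phi_K).$$

By (1.1), $(D_tr,\phi)=(\rho u,\nabla\phi)+O(h)\|\phi\|_2$. Now (3.11) follows from (3.14).

By (3.3), $A_0(w,v)-(\kappa e,\nabla_h\cdot v)=A(\theta,v)-(w,v)$. Hence (3.1) is the same as (3.12) with

$$R(v)=(\rho_h^{n-1}D_t\hat U,\hat v)+B(\rho_h,b;U,v)+A_0(U,v)-\big(P(\rho_h)-\kappa e,\nabla_h\cdot v\big).$$

We examine these terms in turn. Since $\rho_h$ is bounded,

$$(\rho_h^{n-1}D_t\hat U,\hat v)=\big((\rho^n+e^{n-1})\partial_tu^n,v\big)+O(h)\|v\|_{1,1}.$$

For the convection term we use the identity

$$|F|a_{LF}\rho_{h,L}(\hat U_K-\hat U_L)=G_{KF}(\rho_h,b)(U_F-\hat U_K)+M_{KF},$$

$$M_{KF}=|F|\big(a_{KF}\rho_{h,K}(\hat U_K-U_F)-a_{LF}\rho_{h,L}(\hat U_L-U_F)\big).$$

Here $M_{KF}=-M_{LF}=O(h|F|)$, so this part contributes $O(h)\|\nabla_hv\|_1$. Applying (3.14) to the components of $U|_K$, we find

$$B(\rho_h,b;U,v)=\big((\rho+e)u\cdot\nabla u,v\big)+O(m)\|v\|_2+O(h)\|\nabla_hv\|_1 .$$

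By Taylor's formula, $P(\rho_h)-\kappa e=P(\rho)+O(h+e^2)$ pointwise. Finally, let $\sigma=\mu\nabla u+(\nu\nabla\cdot u-P(\rho))I$. By (2.1), (2.2) and (1.1)–(1.2),

$$A_0(U,v)-(P(\rho),\nabla_h\cdot v)=(\sigma,\nabla_hv)=-\big(\rho(\partial_tu+u\cdot\nabla u),v\big)+O(h)\|\nabla_hv\|_1 .$$

Adding these relations proves (3.13). ∎

We can now show that the velocity error is quadratic in $\eta$.

**Lemma 3.4.** *Let $\beta\in\mathcal B$, and suppose that $\beta=s\Phi(\beta)=sw$ for some $s\in[0,1]$. Then*

$$\max_n\big(\|w^n\|_2+\|e^n\|_{H^{-1}}\big)+|||\theta|||_{1,2}+|||m|||\le C\eta^2,\tag{3.15}$$

$$h^{1/2}|||D_t\hat w|||_2+h\,|||D_tw|||_{1,2}\le C\eta^2.\tag{3.16}$$

*Proof.* Let $g^n=\kappa^nD_te^n+e^{n-1}D_t\kappa^n$, so that $D_tz^n=Sg^n$. By (3.7) we have $|||g|||_2\le Ch^{-1/2}\eta$ and $|||m|||\le C\eta$. Using (3.11) with $\kappa^n\phi$ in place of $\phi$, we get

$$\|g^n\|_{H^{-1}}\le C(\eta+m^n),\qquad\|g^n\|_{H^{-2}}\le C\big(\|e^n\|_{H^{-1}}+\|e^{n-1}\|_{H^{-1}}+m^n\big).$$

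Lemma 3.1 therefore gives

$$\max_n\|z^n\|_{1,4}+|||D_tz|||_2+h^{1/2}|||D_tz|||_{1,2}\le C\eta.\tag{3.17}$$

Define

$$Y^n=\eta^2+h^{1/2}J^n+h\|g^n\|_2+\eta\big(\|D_tz^n\|_2+\|\beta^n\|_{1,2}\big),$$

$$X^n=\|\theta^n\|_2+\|e^n\|_{H^{-1}}+\|e^{n-1}\|_{H^{-1}}+Y^n .$$

Then $|||Y|||\le C\eta^2$, because $h^{1/2}\le\eta$. By (3.5) and $\|\beta\|_2\le\|w\|_2\le\|\theta\|_2+\|z\|_2$,

$$\|z\|_2+\|w\|_2+m+\|D_tz\|_{H^{-1}}\le CX.\tag{3.18}$$

Inserting $w=\theta+z$ into (3.12) gives

$$\begin{aligned}&(\rho_h^{n-1}D_t\hat\theta,\hat v)+B(\rho_h,b;\theta,v)+A(\theta,v)\\&\quad=\big[(w,v)-R(v)\big]-(D_tz,\rho_h^{n-1}\hat v)-B(e,b;z,v)-B(r,b;z,v)\\&\quad=:I_1+I_2+I_3+I_4 .\end{aligned}$$

By (3.13), (2.4), (3.18) and $\|e^2\|_2=\|e\|_4^2\le C\eta^2$,

$$|I_1|\le CX\|v\|_{1,2}.$$

For $I_2$, write $\rho_h^{n-1}\hat v=e^{n-1}\hat v+\rho^{n-1}v+(r^{n-1}\hat v-\rho^{n-1}v)$. The last term is $O(h)\|v\|_{1,2}$ in $L^2$. By (2.3) and (2.4),

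$$|I_2|\le C\big(\|e^{n-1}\|_4\|D_tz\|_2+\|D_tz\|_{H^{-1}}+h\|D_tz\|_2\big)\|v\|_{1,2}\le CX\|v\|_{1,2}.$$

Next,

$$|I_3|\le C\|e\|_4\|\nabla_hz\|_2\|v\|_4\le C\eta^2\|v\|_{1,2}.$$

In $I_4$ we move the difference from $z$ to $v$ by means of

$$|F|a_{LF}r_L(\hat z_K-\hat z_L)=G_{KF}(r\hat z,b)-G_{KF}(r,b)\hat z_K .$$

The first term on the right is antisymmetric. For the second, (3.8) gives $|\sum_{F\subset\partial K}G_{KF}(r,b)|\le C|K|(1+|\nabla\beta|_K)$. Hence

$$|I_4|\le C\|z\|_2\|v\|_{1,2}+C\|\nabla_h\beta\|_2\|z\|_4\|v\|_4\le CX\|v\|_{1,2}.$$

Taking $v=\theta$ and using (3.2), we obtain

$$D_t(\rho_h,|\hat\theta|^2)+c\tau\|D_t\hat\theta\|_2^2+c\|\theta\|_{1,2}^2\le CX^2.\tag{3.19}$$

For the density, take $\phi=(1-\Delta)^{-1}e^n$ in (3.11). Integration by parts shows that

$$(eu,\nabla\phi)=(\phi u,\nabla\phi)+(\nabla u\,\nabla\phi,\nabla\phi)-\tfrac12(\nabla\cdot u,|\nabla\phi|^2)\le C\|e\|_{H^{-1}}^2 .$$

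Together with (3.18), this yields

$$D_t\|e\|_{H^{-1}}^2\le CX^2.\tag{3.20}$$

We add (3.19) and (3.20). In $X$ we use $\|\theta\|_2\le\|\hat\theta\|_2+Ch\|\nabla_h\theta\|_2$ and absorb the gradient term on the left. Gronwall's inequality then gives

$$\max_n\big(\|\hat\theta^n\|_2+\|e^n\|_{H^{-1}}\big)+|||\theta|||_{1,2}+\tau^{1/2}|||D_t\hat\theta|||_2\le C|||Y|||\le C\eta^2 .$$

Since $h\|\nabla_h\theta^n\|_2\le h\tau^{-1/2}|||\theta|||_{1,2}$, the same bound holds for $\|\theta^n\|_2$. Now (3.15) follows from (3.5) and (3.18). Finally, (3.16) follows from (3.17), (A4) and $|||D_t\theta|||_{1,2}\le2\tau^{-1}|||\theta|||_{1,2}$. ∎

### 3.2 Proof of Theorem 2.1

*Step 1: estimates in $W^{1,12}$ and $W^{1,4}$.* Let $\beta$ be as in Lemma 3.4. We read (3.12) as an elliptic equation for $\theta^n$. By (2.3) and the inverse inequality,

$$\|v\|_{12/7}+h^{1/4}\|v\|_2\le C\|v\|_{1,12/11}.$$

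Also $|B(\rho_h,b;w,v)|\le C\|\nabla_hw\|_{12/5}\|v\|_{12/7}$. Hence (3.4), (3.13) and (3.7) give

$$\|\theta\|_{1,12}\le C\Big(\|D_t\hat w\|_{12/5}+\|w\|_{1,12/5}+\eta+h^{-1/4}m+\|e\|_\infty\|e\|_{12}\Big).$$

By Hölder's inequality, (2.3) and (3.16),

$$|||D_t\hat w|||_{12/5}\le|||D_t\hat w|||_2^{3/4}\,|||D_t\hat w|||_6^{1/4}\le Ch^{-5/8}\eta^2 .$$

Furthermore,

$$\|w\|_{1,12/5}\le\|z\|_{1,4}+Ch^{-1/4}\|\theta\|_{1,2},\qquad\|e\|_\infty\|e\|_{12}\le Ch^{5/12}.$$

Using (3.15), (3.17) and $\eta\ge h^{1/2}$, we conclude that

$$|||\theta|||_{1,12}\le Ch^{-5/8}\eta^2,\qquad|||\theta|||_{1,4}\le C|||\theta|||_{1,2}^{2/5}\,|||\theta|||_{1,12}^{3/5}\le Ch^{-3/8}\eta^2.\tag{3.21}$$

By Lemma 3.1, $\|\beta\|_{1,q}\le\|w\|_{1,q}\le C\|e\|_q+\|\theta\|_{1,q}$. We insert this into (3.6) and apply Gronwall's inequality to get

$$\max_n\|e^n\|_q+|||w|||_{1,q}\le C\big(h^{1/2}+|||\theta|||_{1,q}\big),\qquad q=4,12 .$$

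Since $\eta^2\le4\ell_h^2h$, it follows from (3.21) that

$$\max_n\|e^n\|_4+|||w|||_{1,4}\le Ch^{1/2},\qquad\max_n\|e^n\|_{12}+|||w|||_{1,12}\le Ch^{-5/8}\eta^2\le C\ell_h^2h^{3/8}.\tag{3.22}$$

By (2.3) and (A4),

$$\|w^n\|_\infty\le C\big(\|e^n\|_4+\tau^{-1/2}|||\theta|||_{1,4}\big)\le C\ell_h^2h^{1/8}.\tag{3.23}$$

*Step 2: existence and error bounds.* For small $h$, (3.22)–(3.23) place $w$, and hence $\beta=sw$, in the interior of $\mathcal B$.

Compose $\Phi$ with the radial retraction onto $\mathcal B$. By Brouwer's theorem the composition has a fixed point $\beta\in\mathcal B$. It satisfies $\beta=s\Phi(\beta)$ with $s\in(0,1]$, and $s<1$ can occur only if $\beta\in\partial\mathcal B$. The boundary has just been excluded, so $\beta=\Phi(\beta)=w$ gives a solution of (2.5)–(2.6).

For this solution, (3.22) shows that $\eta\le Ch^{1/2}$. Then (3.15) gives (2.7), and (3.22) gives (2.8). It also gives

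$$\max_n\|e^n\|_{12}+|||w|||_{1,12}\le Ch^{3/8}.$$

The inverse inequality now yields (2.9), and also

$$\|u_h^n\|_\infty\le C,\qquad\|\nabla_hu_h^n\|_\infty\le C+Ch^{-1/4}\tau^{-1/2}h^{3/8}\le Ch^{-3/8}.\tag{3.24}$$

*Step 3: uniqueness.* Let $(\bar\rho_h,\bar u_h)$ be another solution with $\bar\rho_h\le M$. Its density is positive. Suppose that the two solutions agree at level $n-1$, and put $\xi=\bar\rho_h^n-\rho_h^n$ and $y=\bar u_h^n-u_h^n$. Constants $C_M$ may depend on $M$. The mass equations give

$$\frac{|K|}\tau\xi_K+\sum_{F\subset\partial K}G_{KF}(\xi,u_h)=\sum_{F\subset\partial K}\big(G_{KF}(\bar\rho_h,u_h)-G_{KF}(\bar\rho_h,\bar u_h)\big).$$

Each term on the right is bounded by $2M|F||y_F|$. Testing with $\xi$ and using (3.9) and (3.24), we find

$$(\tau^{-1}-Ch^{-3/8})\|\xi\|_2^2\le C_Mh^{-1}\|y\|_2\|\xi\|_2 .$$

By (A4), $\|\xi\|_2\le C_M\|y\|_2$. Subtracting the two equations (3.1) and testing with $y$, we get

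$$\begin{aligned}&\tau^{-1}(\rho_h^{n-1},|\hat y|^2)+B(\bar\rho_h,\bar u_h;y,y)+A_0(y,y)\\&\quad=\big(P(\bar\rho_h)-P(\rho_h),\nabla_h\cdot y\big)+B(\rho_h,u_h;u_h,y)-B(\bar\rho_h,\bar u_h;u_h,y).\end{aligned}$$

Since $\rho_h\ge\rho_*/2$, assumption (A2) gives $|P(\bar\rho_h)-P(\rho_h)|\le C_M|\xi|$. We apply (3.2) to the solution $(\bar\rho_h,\bar u_h)$ on the left, and (3.24) on the right. This gives

$$\begin{aligned}\frac{\rho_*}{4\tau}\|\hat y\|_2^2+\mu\|\nabla_hy\|_2^2&\le C_M\|y\|_2\|\nabla_hy\|_2+C_Mh^{-3/8}\|y\|_2^2\\&\le\frac\mu2\|\nabla_hy\|_2^2+C_Mh^{-3/8}\big(\|\hat y\|_2^2+h^2\|\nabla_hy\|_2^2\big).\end{aligned}$$

For $h\le h_M$ this forces $y=0$, and then $\xi=0$. Induction on $n$ completes the proof. ∎

## 4 Proof of Lemma 3.1

Let $\mathcal L=-\mu\Delta-\nu\nabla\nabla\cdot{}+1$. By the Fourier multiplier theorem, $\mathcal L:W^{k+2,q}(\Omega)\to W^{k,q}(\Omega)$ is an isomorphism for every integer $k$ and $1<q<\infty$. By (2.1)–(2.2),

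$$|A(I_h\psi,v)-(\mathcal L\psi,v)|\le Ch\|\psi\|_{W^{2,q}}\|v\|_{1,q'}\qquad\text{for all }v\in V_h.\tag{4.1}$$

*Proof of (3.5).* Coercivity gives $\|Sg\|_{1,2}\le C\|g\|_2$. For $\phi\in H^k$, let $\psi=\mathcal L^{-1}\phi$. By (4.1), the definition of $S$ and (2.1),

$$(Sg,\phi)=A(Sg,I_h\psi)+O(h)\|g\|_2\|\psi\|_{H^2}=(g,\nabla\cdot\psi)+O(h)\|g\|_2\|\psi\|_{H^2}.$$

Since $\|\nabla\cdot\psi\|_{H^{k+1}}\le C\|\phi\|_{H^k}$, this proves (3.5).

*Proof of (3.4).* By the Hahn–Banach theorem, we can write

$$A(y,v)=f(v):=(f_0,v)+(f_1,\nabla_hv),$$

where $\|f\|_q:=\|f_0\|_q+\|f_1\|_q$ is bounded by a constant times the supremum in (3.4). The linear map $(f_0,f_1)\mapsto(y,\nabla_hy)$ is bounded on $L^2$ by coercivity. By the Riesz–Thorin theorem, it suffices to treat $q=12$.

Let $\mathcal N$ be the best constant in (3.4) for $q=12$. It is finite for each mesh. Let $\Lambda\ge1$ be a constant to be chosen, and let $\varepsilon=\Lambda h\le1$. In what follows, $C$ does not depend on $\Lambda$. We split $y=y_1+y_2$, where $y_1,y_2\in V_h$ satisfy

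$$A(y_1,v)+\varepsilon^{-2}(y_1,v)=f(v),\qquad A(y_2,v)=\varepsilon^{-2}(y_1,v).\tag{4.2}$$

We first estimate $y_1$ with exponential weights. For $x\in\Omega$ and $0<\delta\le1$, let $\omega=\omega_x=\exp(-\delta\operatorname{dist}(x,\cdot)/\varepsilon)$. Let $\bar\omega$ be the piecewise constant function of its values at the cell barycentres. On each cell $\omega$ and $\bar\omega$ are comparable, and $|\nabla\omega|\le\delta\omega/\varepsilon$.

For $i=1,2$, define $v_i\in V_h$ by $(v_i)_F=\omega(x_F)^i(y_1)_F$, where $x_F$ is the barycentre of $F$. Expanding in the local basis, we see that on each cell

$$|v_i-\bar\omega^iy_1|+h|\nabla v_i-\bar\omega^i\nabla y_1|\le C\delta\frac h\varepsilon\,\bar\omega^i\max_K|y_1|.\tag{4.3}$$

Put $W=\|\bar\omega\nabla_hy_1\|_2+\varepsilon^{-1}\|\bar\omega y_1\|_2$. Testing the first equation in (4.2) with $v_2$ and using (4.3), we obtain

$$cW^2\le C\delta W^2+C\|\omega f\|_2W .$$

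We fix $\delta$ so small that $W\le C\|\omega f\|_2$ follows. By (4.3), $\|\nabla_hv_1\|_2+\varepsilon^{-1}\|v_1\|_2\le CW$. The Gagliardo–Nirenberg inequality for $E_hv_1$ and the inverse inequality for $v_1-E_hv_1$ then give $\|v_1\|_6\le C\varepsilon^{1-d/3}W$.

On each cell, the $L^{12}$-norms of $v_1$ and $\omega y_1$ are comparable. Thus the inverse inequality yields

$$\|\omega_xy_1\|_{12}\le Ch^{-d/12}\varepsilon^{1-d/3}\|\omega_xf\|_2,\qquad\|\omega_x\nabla_hy_1\|_{12}\le Ch^{-5d/12}\|\omega_xf\|_2 .$$

We take the $L^{12}$-norm of these inequalities with respect to $x$. On the left we use $\int_\Omega\omega_x^{12}\,dx\ge c\varepsilon^d$. On the right, Young's convolution inequality bounds the norm of $x\mapsto\|\omega_xf\|_2$ by $C\varepsilon^{d/2}\|f\|_{12}$. Since $d\le3$, the result is

$$\|y_1\|_{12}\le C\varepsilon\Lambda^{1/4}\|f\|_{12},\qquad\|y_1\|_{1,12}\le C\Lambda^{5/4}\|f\|_{12}.\tag{4.4}$$

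To estimate $y_2$, let $\psi=\varepsilon^{-2}\mathcal L^{-1}y_1$. By (4.4), $h\|\psi\|_{W^{2,12}}\le C\Lambda^{-3/4}\|f\|_{12}$. Hence (4.1), (4.2) and the definition of $\mathcal N$ give

$$\|y_2-I_h\psi\|_{1,12}\le C\mathcal N\Lambda^{-3/4}\|f\|_{12}.\tag{4.5}$$

For $\phi\in W^{1,12/11}$, we have by (4.2), (4.4) and (2.1)

$$\varepsilon^{-2}(y_1,\phi)=f(I_h\phi)-A(y_1,I_h\phi)+\varepsilon^{-2}(y_1,\phi-I_h\phi)\le C\Lambda^{5/4}\|f\|_{12}\|\phi\|_{W^{1,12/11}} .$$

This bounds $\mathcal L\psi$ in $W^{-1,12}$, so that

$$\|I_h\psi\|_{1,12}\le C\|\psi\|_{W^{1,12}}\le C\Lambda^{5/4}\|f\|_{12}.\tag{4.6}$$

Adding (4.4)–(4.6), we arrive at

$$\mathcal N\le C\Lambda^{5/4}+C\Lambda^{-3/4}\mathcal N .$$

Choose $\Lambda$ so that $C\Lambda^{-3/4}\le1/2$. Then $\mathcal N$ is bounded uniformly for $h\le1/\Lambda$. ∎

## 5 Conclusions

We have proved that the implicit upwind Crouzeix–Raviart scheme approximates the velocity of a smooth compressible flow with first order on unstructured quasi-uniform meshes. The half-order error of the upwind density reaches the velocity only through its $H^{-1}$-norm and through its square, and both are of first order. The boundedness of the numerical density is a conclusion of the analysis, and the pressure law need not be monotone.

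The result has three limitations. Periodicity supplies the regularity of the Lamé operator used in Section 4, and no-slip conditions on polyhedral domains are not covered. The lower bound on $\tau$ in (A4) is used to control time differences by the dissipation of the backward Euler method, so much smaller time steps would need a further estimate. Finally, the theorem does not exclude additional solutions of the nonlinear algebraic system whose densities become unbounded as $h\to0$.
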